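\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Counting eigenframes]{Counting eigenframes for locally distinguishable states in bipartite subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

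\begin{abstract}
We show that every three-dimensional subspace of $\C^d\otimes\C^n$, for all $d$ and $n$, has an orthonormal basis that can be distinguished perfectly by local measurements and one-way communication. This answers a question of Yu, Duan \& Ying from 2010. More generally, the least dimension in which every bipartite subspace contains $k$ such states lies between $(k-1)^3/8$ and $k^3/4$. Hence one use of a quantum channel with $N$-dimensional input, assisted by a measurement of its environment, carries $\frac13\log_2N+O(1)$ bits without error in the worst case. The previous general guarantee was one bit, due to Hayden \& King.

The result for three states comes from counting eigenframes modulo $2$, up to permutations, as in Kliem's work on hyperplane equipartitions. If we count ordered frames instead, we need dimension five rather than three.
\end{abstract}

\maketitle
\tableofcontents

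\section{Introduction}

Consider ordered triples of mutually orthogonal lines in $\C^3$, which we call frames. A Hermitian $3\times3$ matrix with distinct eigenvalues is diagonal in exactly six of them. As six is even, this count is of no use for a parity argument. However, the symmetric group $\sym_3$ acts freely on frames, and the six eigenframes form a single orbit. Write $\HH_d$ for the real vector space of Hermitian $d\times d$ matrices. The odd number of orbits leads to the following:

\begin{theorem}\label{Thm:Matrix}
Let $d\geq1$ and let $\Phi\colon\HH_d\to\HH_3$ be a linear map such that $\Phi(I)$ is a multiple of $I$. There are $v_1,\dots,v_r\in\C^d$ with $v_1v_1^*+\dots+v_rv_r^*=I$ such that the matrices $\Phi(v_1v_1^*),\dots,\Phi(v_rv_r^*)$ are diagonal in one common frame.
\end{theorem}

Counting orbits instead of labelled solutions is the idea by which Kliem~\cite{Kliem}, building on~\cite{BFHZ}, improved the upper bound for the Gr\"unbaum--Hadwiger--Ramos problem. There a model instance has a number of solutions that is $2$ modulo $4$. Exchanging two hyperplanes turns this into an odd number of orbits, which persists for all instances. We carry this idea over to a problem in quantum information theory.

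\bigskip

Alice and Bob share one of $k$ known orthonormal states $\psi_1,\dots,\psi_k\in\C^d\otimes\C^n$. Alice performs a general measurement (a POVM) on $\C^d$ and tells Bob the outcome. Bob then measures $\C^n$. If he can always name the state, the states are called \emph{one-way distinguishable}. This is the simplest kind of protocol with local operations and classical communication (LOCC).

Let $D(k)$ be the least $N$ such that, for all $d$ and $n$, every $N$-dimensional subspace of $\C^d\otimes\C^n$ contains $k$ one-way distinguishable states. The question comes from quantum channels. A channel embeds its input space into the tensor product of an environment and an output space. Thus $D(k)$ is the least input dimension that guarantees $k$ error-free messages in one use, if the environment is measured and the outcome is passed to the receiver. This model is due to Gregoratti \& Werner~\cite{GW}; see also King \& Matysiak~\cite{KM}, who ask for the largest number of such messages.

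Walgate, Short, Hardy \& Vedral~\cite{WSHV} proved that any two orthogonal states are one-way distinguishable, so $D(2)=2$. Hayden \& King~\cite{HK} deduced that every channel with $N\geq2$ carries one bit. If many uses and a vanishing error are allowed, Winter~\cite{Winter} obtains the rate $\frac12\log_2N$.

A subspace is \emph{locally indistinguishable} if none of its orthonormal bases can be distinguished by any LOCC protocol. Watrous~\cite{Watrous} found such a subspace of dimension eight, and the smallest known bipartite one has dimension seven~\cite{DFXY}. For three parties there is one of dimension three~\cite{DXY}. Yu, Duan \& Ying~\cite{YDY} asked whether a bipartite one of dimension three exists. They showed that it cannot contain a product vector, and that for $d=2$ every subspace has a one-way distinguishable basis. King \& Matysiak~\cite{KM} had conjectured that every three-dimensional subspace has such a basis if $d=3$. This was proved by Song, Chen \& \DJ okovi\'c~\cite{SCD}, the closest earlier work. To our knowledge it was not known whether $D(k)$ is finite for any $k\geq3$.

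We determine $D(3)$ exactly and every $D(k)$ up to a factor of two:

\begin{theorem}\label{Thm:Main}
\
\begin{enumerate}
\item $D(3)=3$. That is, every three-dimensional subspace of every bipartite system has a one-way distinguishable orthonormal basis.
\item For all $k\geq3$,
\[
\frac{(k+1)(k^2-3k+6)}{8}\;\leq\;D(k)\;\leq\;1+(k-1)\Big\lceil\frac{k(k-1)}{4}\Big\rceil .
\]
In particular $(k-1)^3/8\leq D(k)\leq k^3/4$.
\end{enumerate}
\end{theorem}

Some consequences are:

\begin{corollary}\label{Cor:Main}
\
\begin{enumerate}
\item No three-dimensional bipartite subspace is locally indistinguishable. This was known if one party has dimension at most three~\cite{SCD,YDY}, or if the subspace contains a product vector~\cite{YDY}.
\item Fix $d$ and $N$. Every $N$-dimensional subspace of $\C^d\otimes\C^n$, for every $n$, has a one-way distinguishable orthonormal basis if and only if $d\leq2$ or $N\leq3$.
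\item $7\leq D(4)\leq10$, \ $12\leq D(5)\leq21$ \ and \ $21\leq D(6)\leq41$.
\item With assistance from the environment, one use of a channel with input dimension $N$ carries at least $\lfloor(4N)^{1/3}\rfloor$ messages without error, and at least three if $N\geq3$. The previous general bound is two~\cite{HK}. For every $N$, some channel carries at most $2N^{1/3}+1$.
\end{enumerate}
\end{corollary}

King \& Matysiak report a three-dimensional subspace with $d=5$ for which a numerical search finds no distinguishable basis, and they infer that some qutrit channel cannot carry three messages. Their search runs over orthonormal bases of $\C^5$. Theorem~\ref{Thm:Main} shows that the inference fails once general measurements are allowed. It also suggests why a count of Alice's bases cannot suffice for large $d$. Our proof never parametrizes her measurements. Instead, convex duality replaces her space by small subspaces that move with the frame, and we count inside those.

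As in~\cite{Kliem}, there are two counts. Ordered frames give the upper bound for all $k$, which is $5$ for $k=3$. Orbits give the exact value $3$. The single orbit of eigenframes is also Musin's model for orthogonal mass partitions~\cite{Musin}. Our rank reduction is a version for families of the Barvinok--Pataki bound~\cite{Barvinok,Pataki}. For the use of eigenvalue multiplicities in topological arguments see~\cite{FRS,AL}.

Two questions remain open. We do not determine the constant in $D(k)=\Theta(k^3)$. For unrestricted LOCC, the least dimension of a locally indistinguishable bipartite subspace is now known to lie between four and seven, but we do not determine it.

\section{Counting eigenframes}

\subsection{Frames}

For a Hermitian space $S$ let $\HH(S)$ be the space of Hermitian operators on $S$, with inner product $\langle Z,Z'\rangle=\tr ZZ'$. Operators on a subspace are extended by zero.

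\begin{definition}
A \emph{$k$-frame} in $S$ is an ordered tuple $x=(L_1,\dots,L_k)$ of mutually orthogonal lines. With $P_i$ the orthogonal projection onto $L_i$, put
\[
\off_x(Z):=\sum_{i\neq j}P_iZP_j,\qquad E_x:=\off_x(\HH(S)).
\]
\end{definition}

If $\dim S=N\geq k$, the $k$-frames form a closed manifold $F_k(S)$ of dimension $k(2N-k-1)$. The spaces $E_x$ form a vector bundle
\[
E\cong\bigoplus_{i<j}\Hom(L_j,L_i)
\]
of real rank $2a$, where $a:=\binom k2$. The group $\sym_k$ acts freely on $F_k(S)$ and changes neither $E_x$ nor $\off_x$. So both descend to $F_k(S)/\sym_k$.

If $k=N$, we send $K\in E_x$ to the velocity of the curve $t\mapsto e^{\mathrm{i}tK}x$. This identifies $E$ with the tangent bundle, on $F_k(S)$ and on the quotient.

\begin{lemma}\label{Lem:Model}
Let $J\in\HH_3$ have distinct eigenvalues.
\begin{enumerate}
\item The section $x\mapsto\off_x(J)$ over $F_3(\C^3)$ has six zeros. They are nondegenerate and form one $\sym_3$-orbit. Hence $F_3(\C^3)/\sym_3$ has odd Euler characteristic.
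\item On the manifold of matrices unitarily conjugate to $J$, the off-diagonal part with respect to a fixed frame has six zeros, all nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the zeros correspond to the orderings of the eigenvalues. The derivative at a zero is, up to sign, the map $K\mapsto\mathrm{i}[K,J']$ on Hermitian matrices with zero diagonal, where $J'$ is diagonal with distinct entries. It multiplies each off-diagonal entry by a nonzero number, so it is invertible.
\end{proof}

\subsection{Orbits of frames}

We use the usual parity principle. Take a real vector bundle over a compact manifold whose rank equals the dimension of the manifold. A continuous section without zeros on the boundary has a relative top Stiefel--Whitney number in $\Z/2$. This number is invariant under homotopies without zeros on the boundary. It is the parity of the number of zeros if these are nondegenerate, and it vanishes if there are none.

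\begin{proposition}\label{Prop:Orbits}
Let $W$ be a compact smooth $6$-manifold, possibly with boundary. Let $E$ be a smooth real bundle of rank $6$ and $V$ a smooth Hermitian bundle of rank $3$ over $W$. Let $p_x\colon\HH(V_x)\to E_x$ be linear maps, continuous in $x$, with $p_x(I)=0$. Suppose that $E$ has a smooth section $s$ such that
\begin{itemize}
\item $s(x)$ is not in the image of $p_x$ for any $x\in\partial W$,
\item $s$ has an odd number of zeros, all nondegenerate.
\end{itemize}
Then some $V_x$ has an orthonormal basis $u_1,u_2,u_3$ with $p_x(u_iu_i^*)=0$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
Let $\widetilde B$ be the space of pairs $(x,J)$, where $x\in W$ and $J\in\HH(V_x)$ has eigenvalues $1,-1,0$. Such a $J$ is the same as a frame in $V_x$, with projections
\[
P_1=\tfrac12(J^2+J),\qquad P_2=\tfrac12(J^2-J),\qquad P_3=I-J^2.
\]
The free involution $J\mapsto-J$ exchanges the first two lines. The quotient $B$ is a compact $12$-manifold whose boundary lies over $\partial W$. Let $\Lambda$ be the real line bundle of the double cover $\widetilde B\to B$. Then
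\[
\sigma(x,J):=\big(p_x(J^2),\,p_x(J)\big)
\]
is a section of the bundle $E\oplus(E\otimes\Lambda)$ of rank $12$ over $B$. At a zero of $\sigma$ the map $p_x$ kills $P_1$, $P_2$ and $P_3$, which is the claim. So suppose that $\sigma$ has no zero.

For each zero $x$ of $s$ choose a frame in $V_x$, and identify $E_x$ linearly with the Hermitian matrices with zero diagonal. The off-diagonal part of $J$ is odd in $J$, so it is a section of $E\otimes\Lambda$ over the fibre of $B$ at $x$. Extend these finitely many sections to a smooth section $\tau$ over $B$.

By Lemma~\ref{Lem:Model}(2), the section $(s,\tau)$ has six zeros in $\widetilde B$ over each zero of $s$. They form three orbits. They are nondegenerate, because the derivative is block triangular with invertible diagonal blocks. Hence $(s,\tau)$ has an odd number of zeros on $B$.

The homotopy $(1-t)\sigma+t(s,\tau)$ has no zero on $\partial B$. For $t=0$ this is our assumption, and for $t>0$ its first component is not in the image of $p_x$. This contradicts the parity principle.
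\end{proof}

\begin{example}
Let $\Phi\colon\HH_3\to\HH_3$ be linear with $\Phi(I)=I$. Take $W=F_3(\C^3)/\sym_3$, the trivial bundle $V=\C^3$, the maps $p_x=\off_x\circ\,\Phi$ and the section of Lemma~\ref{Lem:Model}(1). We get back the case $d=3$ from~\cite{SCD}. We claim no novelty for this case, nor for treating it by a count modulo $2$. The boundary condition in Proposition~\ref{Prop:Orbits} is what we need for arbitrary $d$.
\end{example}

\subsection{Ordered frames}

On $F_k(S)$ the bundle $E$ is complex, so it has an integral Euler class $e(E)$.

\begin{proposition}\label{Prop:Ordered}
Let $k\geq3$, $a=\binom k2$ and $N=\dim S\geq1+(k-1)\lceil a/2\rceil$. Then $e(E)^{a-1}\neq0$.
\end{proposition}

\begin{proof}
The product $\mathbb P(S)^k$ has cohomology ring $\Z[t_1,\dots,t_k]/(t_1^N,\dots,t_k^N)$. The bundle $\bigoplus_{i<j}\Hom(L_j,L_i)$ is defined on all of it and has Euler class $\Delta=\prod_{i<j}(t_j-t_i)$. Its section $(P_i|_{L_j})_{i<j}$ has zero set $F_k(S)$.

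This section is transverse to zero. Indeed, let $u_1,\dots,u_k$ be orthonormal and replace each $u_j$ by $u_j+\sum_{i<j}z_{ij}u_i$. Then $\langle u_i,u_j\rangle$ changes by $z_{ij}$ to first order. Hence the Gysin map of the inclusion sends $e(E)^{a-1}$ to $\pm\Delta^a$.

Put $b=\lceil a/2\rceil$. As $2b\geq a$, it suffices to show that $\Delta^{2b}\neq0$ in the cohomology ring. On the torus $|t_1|=\dots=|t_k|=1$ we have
\[
|\Delta|^{2b}=\pm\,\Delta^{2b}\,(t_1\cdots t_k)^{-b(k-1)}.
\]
So the coefficient of $(t_1\cdots t_k)^{b(k-1)}$ in $\Delta^{2b}$ is, up to sign, the mean of $|\Delta|^{2b}$, which is positive. (It is Dyson's constant term $(bk)!/b!^k$; see~\cite{Good}.) This monomial survives because $b(k-1)<N$.
\end{proof}

\section{Reduction to eigenframes}

For a subspace $S\subset\C^d\otimes\C^n$ let $\Phi_S\colon\HH_d\to\HH(S)$ send $Z$ to the compression of $Z\otimes I$ to $S$. Note that $\Phi_S(I)=I$. The following criterion is standard; see~\cite{GW}.

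\begin{lemma}\label{Lem:Criterion}
Let $\psi_1,\dots,\psi_k\in S$ be orthonormal and let $x$ be the frame they span. They are one-way distinguishable if and only if there are $v_1,\dots,v_r\in\C^d$ with $\sum_lv_lv_l^*=I$ and $\off_x\Phi_S(v_lv_l^*)=0$ for all $l$.
\end{lemma}

\begin{proof}
Alice loses nothing by splitting the operators of her measurement into operators $v_lv_l^*$ of rank one. After outcome $l$, Bob holds one of the vectors $(v_l^*\otimes I)\psi_i$. He can identify $i$ with certainty if and only if these are pairwise orthogonal. Their inner products are $\langle\psi_i,\Phi_S(v_lv_l^*)\psi_j\rangle$.
\end{proof}

\begin{definition}
Let $M$ be a closed smooth manifold and $E$ a smooth Euclidean vector bundle over $M$. A \emph{family} consists of linear maps $q_x\colon\HH_d\to E_x$, smooth in $x\in M$, with $q_x(I)=0$. A point $x$ is \emph{solvable} if $I$ is a sum of matrices $vv^*$ with $q_x(vv^*)=0$.
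\end{definition}

Our families are $q_x=\off_x\circ\,\Phi$ on a space of frames. We will assume that no point is solvable and derive a topological consequence that does not involve $d$.

\subsection{Small subspaces}

\begin{lemma}\label{Lem:Separation}
If no point of a family is solvable, there are $c>0$ and traceless matrices $Y_x\in\HH_d$, smooth in $x$, such that
\begin{equation}\label{Eq:Sep}
\max\big\{|q_x(vv^*)|,\ \langle Y_x,vv^*\rangle\big\}>c
\qquad\text{for all $x\in M$ and all unit vectors $v$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. The projections of rank one in $\ker q_x$ form a compact set whose convex hull does not contain $I/d$. So some $Y\in\HH_d$ is strictly larger on all of them than on $I/d$. Subtracting a multiple of $I$, we make $Y$ traceless and positive on these projections. By compactness of the unit sphere, the same $Y$ works at all points near $x$. Glue the local choices with a partition of unity. The left side of~\eqref{Eq:Sep} is then positive and continuous on a compact space.
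\end{proof}

Write a Hermitian matrix as $G=G_+-G_-$ with $G_\pm$ positive semidefinite and $G_+G_-=0$. Then $\ker G_-$ is the sum of the eigenspaces of $G$ with eigenvalues $\geq0$.

\begin{lemma}\label{Lem:Small}
Suppose that no point of a family is solvable. There is a continuous map $G\colon M\to\HH_d$ such that, with $X_x:=(G_x)_+$ and $Q_x:=\ker(G_x)_-$, the following hold for all $x$:
\begin{enumerate}
\item $X_x\neq0$.
\item The linear map
\[
p_x(Z):=q_x(Z)-\frac{\tr Z}{\tr X_x}\,q_x(X_x)
\]
satisfies $p_x(vv^*)\neq0$ for all nonzero $v\in Q_x$.
\item If $\dim M+\operatorname{rank}E<15$, then $\dim Q_x\leq3$.
\end{enumerate}
These properties persist under uniformly small changes of $G$. They imply $\dim Q_x\geq\operatorname{rank}X_x\geq2$.
\end{lemma}

\begin{proof}
Take $Y$ and $c$ from Lemma~\ref{Lem:Separation}. Let $q_x^*\colon E_x\to\HH_d$ be the adjoint of $q_x$. As $q_x(I)=0$, the matrices
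\[
H(x,\omega):=Y_x+q_x^*\omega,\qquad\omega\in E_x,
\]
are traceless. Denote their eigenvalues by $\mu_1\leq\mu_2\leq\cdots$. In particular $\mu_1\leq0$.

\smallskip
\emph{Choice of constants.} Suppose that $\dim M+\operatorname{rank}E<15$ and $d\geq4$; otherwise (3) needs no proof. The traceless Hermitian matrices with an eigenvalue of multiplicity at least $m$ form a finite union of submanifolds of codimension at least $m^2-1$~\cite{vNW}. For $m=4$ this exceeds the dimension of the total space of $E$. By Sard's theorem we can add an arbitrarily small constant traceless matrix to $Y$ so that $\mu_4>\mu_1$ for all $(x,\omega)$. We do so and keep~\eqref{Eq:Sep}.

Let $\kappa$ bound the operator norms of the $Y_x$. Choose $\delta>0$ with $\delta(2\kappa+1)\leq c^2$, and then $0<\eta<\min(1,c)$. In the case just considered, also choose $\eta$ smaller than the minimum of $\mu_4-\mu_1$ on the compact set $|\omega|\leq c/\delta$.

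\smallskip
\emph{Construction of $G$.} On the positive semidefinite matrices of trace one, consider
\[
f_x(X):=\langle Y_x,X\rangle+\frac1{2\delta}|q_x(X)|^2+\frac\eta2\langle X,X\rangle .
\]
This function is strictly convex on a compact convex set. So it has a unique minimizer $X_x$, which is continuous in $x$. From $f_x(X_x)\leq f_x(I/d)\leq\frac12$ we get
\[
|q_x(X_x)|^2\leq\delta(2\kappa+1)\leq c^2 .
\]
Put $\omega_x:=q_x(X_x)/\delta$ and $H_x:=H(x,\omega_x)$. Then $|\omega_x|\leq c/\delta$.

The gradient of $f_x$ at $X_x$ is $H_x+\eta X_x$. Let $t_x$ be its smallest eigenvalue. The first-order condition says that $X_x$ minimizes $\langle H_x+\eta X_x,\cdot\rangle$. So the positive semidefinite matrix $\Gamma_x:=H_x+\eta X_x-t_xI$ satisfies $\Gamma_xX_x=0$. Define
\[
G_x:=\frac{t_xI-H_x}{\eta}=X_x-\frac{\Gamma_x}{\eta}.
\]
Then $(G_x)_+=X_x$, which gives (1).

\smallskip
\emph{Properties (2) and (3).} As $\tr X_x=1$, the largest eigenvalue of $G_x$ is at most $1$. This means $t_x\leq\mu_1+\eta$. Hence $Q_x$ is spanned by eigenvectors of $H_x$ with eigenvalues at most $\mu_1+\eta\leq\eta$. The choice of $\eta$ gives (3).

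Suppose that $v\in Q_x$ is a unit vector with $p_x(vv^*)=0$. Then $q_x(vv^*)=q_x(X_x)=\delta\omega_x$ has norm at most $c$, and
\[
\langle Y_x,vv^*\rangle=\langle H_x,vv^*\rangle-\delta|\omega_x|^2\leq\eta<c .
\]
This contradicts~\eqref{Eq:Sep} and proves (2).

\smallskip
The maps $G\mapsto G_\pm$ are continuous, and $v\in Q_x$ is the closed condition $(G_x)_-v=0$. So (1) and (2) persist by compactness. The conclusion of (3) says that the fourth largest eigenvalue of $G_x$, if there is one, is negative, so it persists as well. Finally, $p_x(X_x)=0$ and $Q_x$ contains the range of $X_x$. By (2), the matrix $X_x$ cannot have rank one.
\end{proof}

\subsection{Three states}

For three states we have $\dim Q_x\in\{2,3\}$. In general these spaces need not lie in one bundle of rank three. We construct such a bundle away from a $3$-manifold and show that this $3$-manifold does not affect the count.

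\begin{proposition}\label{Prop:Three}
Let $M$ be a closed smooth $6$-manifold of odd Euler characteristic and let $E\cong TM$. Then every family has a solvable point.
\end{proposition}

\begin{proof}
We may assume $d\geq5$. Otherwise compose $q_x$ with the compression $\HH_5\to\HH_d$, which turns a decomposition of $I$ into matrices $vv^*$ into another one.

Suppose that no point is solvable, and take $G$ from Lemma~\ref{Lem:Small}. Let $\lambda_1\geq\lambda_2\geq\cdots$ be its eigenvalues. As $6+6<15$, we have $\lambda_2>0>\lambda_4$ everywhere. After a small change, $G$ is smooth and has no triple eigenvalues, since these have codimension $8$. We may also assume that $G$ is transverse to the submanifold
\[
\{\lambda_2>\lambda_3=\lambda_4>\lambda_5\}\subset\HH_d
\]
of codimension $3$. Then
\[
C:=\{x\in M\colon\lambda_3(G_x)=\lambda_4(G_x)\}
\]
is a closed $3$-manifold, possibly empty.

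The normal bundle of $C$ is the bundle of traceless Hermitian operators on the double eigenspace. For any Hermitian bundle of rank two, the bundle of traceless Hermitian operators is orientable, because $U(2)$ is connected. Therefore $w_1(C)=w_1(E|_C)$. Choose a closed tubular neighbourhood $T$ of $C$ on which $\lambda_3<0$.

\smallskip
\emph{A section near $C$.} Over $T$ the ranges $R_x$ of $X_x$ form a bundle of rank two. Put $A_x:=p_x(\HH(R_x))\subset E_x$.

We claim that the kernel of $p_x$ on $\HH(R_x)$ is $\R X_x$. Suppose that it contains some $Z\notin\R X_x$. Let $\theta$ be the smaller eigenvalue of $X_x^{-1/2}ZX_x^{-1/2}$ on $R_x$. Then $Z-\theta X_x$ is positive semidefinite of rank one and lies in the kernel. This contradicts Lemma~\ref{Lem:Small}(2).

Hence $p_x$ maps the traceless operators on $R_x$ isomorphically onto $A_x$, and $A$ is an orientable subbundle of $E|_T$ of rank three. Its complement $A^\perp$ has rank three and satisfies $w_1(A^\perp|_C)=w_1(C)$.

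The only obstruction to a nowhere zero section of $A^\perp|_C$ is its twisted Euler class. By the equality of the classes $w_1$ and Poincar\'e duality, it lies in the torsion-free group $H_0(C;\Z)$. The Euler class of a bundle of odd rank is killed by $2$, so it vanishes. Thus $A^\perp$ has a nowhere zero section over $C$, and therefore over $T$.

Extend this section to a section $s$ of $E$ over $M$. After a small change, $s$ is smooth with nondegenerate zeros, and still $s(x)\notin A_x$ for $x\in T$. All zeros of $s$ lie outside $T$. Their number is odd, because $E\cong TM$.

\smallskip
\emph{The count away from $C$.} Let $W$ be the closure of $M\setminus T$. On $W$ we have $\lambda_3>\lambda_4$. So the eigenvectors for $\lambda_1,\lambda_2,\lambda_3$ span a smooth bundle $V$ of rank three with $Q_x\subset V_x$. For $Z\in\HH(V_x)$ put
\[
\tilde p_x(Z):=p_x\big(X_x^{1/2}ZX_x^{1/2}\big).
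\]
Then $\tilde p_x(I)=p_x(X_x)=0$. For $x\in\partial W\subset T$ the image of $\tilde p_x$ lies in $A_x$, so it does not contain $s(x)$.

By Proposition~\ref{Prop:Orbits}, some $V_x$ has an orthonormal basis $u_1,u_2,u_3$ with $\tilde p_x(u_iu_i^*)=0$. The vectors $v_i:=X_x^{1/2}u_i$ lie in $Q_x$ and satisfy $p_x(v_iv_i^*)=0$. They are not all zero, since $\sum_iv_iv_i^*=X_x$. This contradicts Lemma~\ref{Lem:Small}(2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Matrix} and~\ref{Thm:Main}(1)]
The maps $q_x=\off_x\circ\,\Phi$ form a family on $M=F_3(\C^3)/\sym_3$. Here $E\cong TM$, and the Euler characteristic is odd by Lemma~\ref{Lem:Model}. Proposition~\ref{Prop:Three} gives Theorem~\ref{Thm:Matrix}. With $\Phi=\Phi_S$, Lemma~\ref{Lem:Criterion} gives $D(3)\leq3$. The reverse inequality is trivial.
\end{proof}

\subsection{Many states}

\begin{proposition}\label{Prop:Many}
Let $E$ be oriented of rank $2a$ with $a\geq2$. If $e(E)^{a-1}\neq0$, then every family has a solvable point.
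\end{proposition}

\begin{proof}
Suppose that no point is solvable, and take $G$ from Lemma~\ref{Lem:Small}. The set
\[
P:=\{(x,[v])\in M\times\mathbb P(\C^d)\colon v\in Q_x\}
\]
is compact. Let $\pi\colon P\to M$ be the projection, and let $h\in H^2(P)$ be the pullback of the hyperplane class. We use sheaf cohomology with integer coefficients; see~\cite{Bredon} for the standard facts below. The section $p_x(vv^*)/|v|^2$ of $\pi^*E$ has no zero, so $\pi^*e(E)=0$.

As $\dim Q_x\geq2$, the manifold $M$ is the union of the $a-1$ locally closed sets
\[
M_j:=\{x\colon\dim Q_x=j\}\quad(2\leq j<a),\qquad M_a:=\{x\colon\dim Q_x\geq a\}.
\]
We claim that $e(E)$ vanishes on each of them.

Consider the Leray spectral sequence of the proper map $\pi^{-1}(M_j)\to M_j$. The stalk of $R^t\pi_*\Z$ at $x$ is $H^t(\mathbb P(Q_x))$. So for $t\leq2a-1$ this sheaf is either zero or the constant sheaf generated by $h^{t/2}$. This holds on $M_a$ too, because $t/2<a\leq\dim Q_x$ there. Thus the rows $t\leq2a-1$ are generated by products of classes from the base with powers of $h$, and all differentials that leave these rows vanish.

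Only differentials from these rows can reach position $(2a,0)$. Hence $\pi^*$ is injective on $H^{2a}(M_j)$, and the claim follows.

The cohomology of a subset of a metrizable space is the direct limit over its open neighbourhoods. So $M$ is covered by $a-1$ open sets on each of which $e(E)$ vanishes. The Lusternik--Schnirelmann argument with relative cup products gives $e(E)^{a-1}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{Thm:Main}(2)]
Let $\dim S\geq1+(k-1)\lceil a/2\rceil$ with $a=\binom k2$. By Propositions~\ref{Prop:Ordered} and~\ref{Prop:Many}, the family $\off_x\circ\,\Phi_S$ on $F_k(S)$ has a solvable point. Now apply Lemma~\ref{Lem:Criterion}. Finally,
\[
1+(k-1)\lceil a/2\rceil\leq\tfrac14(k^3-2k^2+3k+2)\leq\tfrac14k^3.\qedhere
\]
\end{proof}

\section{Subspaces with few distinguishable states}

The lower bound is a dimension count. It has to cover measurements with any number of outcomes.

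\begin{proposition}\label{Prop:Lower}
Let $2\leq k\leq N$ and $m=k(k-1)$. Suppose that
\[
m\geq2d-1\qquad\text{and}\qquad k(2N-k-1)<(d-1)(m-d).
\]
Then some $N$-dimensional subspace of $\C^d\otimes\C^{dN}$ contains no $k$ one-way distinguishable states.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the vector space of linear maps $\Psi\colon\HH_d\to\HH_N$ with $\Psi(I)=0$. We first find $\Psi\in\mathcal L$ such that the family $\off_x\circ\,\Psi$ on $F_k(\C^N)$ has no solvable point.

By Carath\'eodory's theorem for cones, we need only consider decompositions $I=Z_1+\dots+Z_r$ into linearly independent positive semidefinite matrices of rank one. Then $d\leq r\leq d^2$. Positive semidefinite matrices of rank one form a manifold of dimension $2d-1$. The sum map is a submersion at every such decomposition, because the ranges of the $Z_l$ span $\C^d$. So the decompositions with $r$ terms form a manifold $\mathcal P_r$ of dimension $r(2d-1)-d^2$.

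Fix a frame $x$ and a point of $\mathcal P_r$. The span of the $Z_l$ has dimension $r$ and contains $I$. Hence the equations $\off_x\Psi(Z_l)=0$ define a subspace of $\mathcal L$ of codimension $(r-1)m$. These subspaces form a vector bundle over $F_k(\C^N)\times\mathcal P_r$ whose total space has dimension
\[
\dim\mathcal L+k(2N-k-1)+r(2d-1)-d^2-(r-1)m .
\]
As $m\geq2d-1$, this is largest for $r=d$, where it equals
\[
\dim\mathcal L+k(2N-k-1)-(d-1)(m-d)<\dim\mathcal L .
\]
So the images of these finitely many bundles in $\mathcal L$ have measure zero. Choose $\Psi$ outside them.

It remains to realize $\Psi$ by a subspace. Put $\Phi(Z):=\frac{\tr Z}{d}I+\varepsilon\Psi(Z)$ and extend $\Phi$ complex linearly. For small $\varepsilon>0$, the Hermitian $dN\times dN$ matrix with entries $\Phi(e_\alpha e_\beta^*)_{ij}$ is close to $I/d$. So it is the Gram matrix of vectors $\phi_{\alpha i}\in\C^{dN}$. The vectors $\psi_i:=\sum_\alpha e_\alpha\otimes\phi_{\alpha i}$ satisfy
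\[
\langle\psi_i,(Z\otimes I)\psi_j\rangle=\Phi(Z)_{ij}.
\]
They are orthonormal, and their span $S$ has $\Phi_S=\Phi$. Since $\off_x\circ\,\Phi=\varepsilon\off_x\circ\,\Psi$, Lemma~\ref{Lem:Criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm:Main}(2)]
Apply Proposition~\ref{Prop:Lower} with $d=a=\binom k2$ and $N=D(k)\geq k$. It gives $k(2D(k)-k-1)\geq a(a-1)$, that is,
\[
D(k)\geq\frac{k+1}2+\frac{a(a-1)}{2k}=\frac{(k+1)(k^2-3k+6)}8\geq\frac{(k-1)^3}8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
Parts (1) and (3) are instances of Theorem~\ref{Thm:Main}.

For (2), the case $d\leq2$ is~\cite{YDY}, the case $N\leq2$ is~\cite{WSHV}, and the case $N=3$ is Theorem~\ref{Thm:Main}(1). For $N\geq4$ apply Proposition~\ref{Prop:Lower} with $k=N$ and $d=3$. Its hypotheses read $m\geq5$ and $m<2(m-3)$, and they hold as $m\geq12$. The resulting subspace also serves for every $d>3$. (Examples without a one-way distinguishable basis go back to~\cite{GW}.)

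For (4), the Stinespring dilation identifies channels with subspaces. We may take the inputs to be pure, and inputs that can be distinguished perfectly are orthogonal. The lower bounds now follow from $D(2)=2$, $D(3)=3$ and $D(k)\leq k^3/4$. If $k$ is the least integer greater than $2N^{1/3}+1$, then $N<(k-1)^3/8\leq D(k)$. So some channel carries at most $k-1$ messages.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. Agrachev and A. Lerario, \emph{Systems of quadratic inequalities}, Proc. Lond. Math. Soc. 105 (2012), 622--660.

\bibitem{Barvinok} A. Barvinok, \emph{Problems of distance geometry and convex properties of quadratic maps}, Discrete Comput. Geom. 13 (1995), 189--202.

\bibitem{BFHZ} P. V. M. Blagojevi\'c, F. Frick, A. Haase and G. M. Ziegler, \emph{Hyperplane mass partitions via relative equivariant obstruction theory}, Doc. Math. 21 (2016), 735--771.

\bibitem{Bredon} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

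\bibitem{DFXY} R. Duan, Y. Feng, Y. Xin and M. Ying, \emph{Distinguishability of quantum states by separable operations}, IEEE Trans. Inform. Theory 55 (2009), 1320--1330.

\bibitem{DXY} R. Duan, Y. Xin and M. Ying, \emph{Locally indistinguishable subspaces spanned by three-qubit unextendible product bases}, Phys. Rev. A 81 (2010), 032329.

\bibitem{FRS} S. Friedland, J. W. Robbin and J. H. Sylvester, \emph{On the crossing rule}, Comm. Pure Appl. Math. 37 (1984), 19--37.

\bibitem{Good} I. J. Good, \emph{Short proof of a conjecture by Dyson}, J. Math. Phys. 11 (1970), 1884.

\bibitem{GW} M. Gregoratti and R. F. Werner, \emph{Quantum lost and found}, arXiv:quant-ph/0209025.

\bibitem{HK} P. Hayden and C. King, \emph{Correcting quantum channels by measuring the environment}, Quantum Inf. Comput. 5 (2005), 156--160.

\bibitem{KM} C. King and D. Matysiak, \emph{Reliably distinguishing states in qutrit channels using one-way LOCC}, arXiv:quant-ph/0510004.

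\bibitem{Kliem} J. Kliem, \emph{Counting Gray codes for an improved upper bound of the Gr\"unbaum--Hadwiger--Ramos problem}, arXiv preprint, October 2021.

\bibitem{Musin} O. R. Musin, \emph{Borsuk--Ulam type theorem for the orthogonal group and orthogonal four-partitions}, arXiv:2609.09688.

\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen}, Phys. Z. 30 (1929), 467--470.

\bibitem{Pataki} G. Pataki, \emph{On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues}, Math. Oper. Res. 23 (1998), 339--358.

\bibitem{SCD} Z. Song, L. Chen and D. \v{Z}. \DJ okovi\'c, \emph{The existence of distinguishable bases in three-dimensional subspaces of qutrit-qudit systems under one-way local operations and classical communication}, arXiv:2307.01980.

\bibitem{WSHV} J. Walgate, A. J. Short, L. Hardy and V. Vedral, \emph{Local distinguishability of multipartite orthogonal quantum states}, Phys. Rev. Lett. 85 (2000), 4972--4975.

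\bibitem{Watrous} J. Watrous, \emph{Bipartite subspaces having no bases distinguishable by local operations and classical communication}, Phys. Rev. Lett. 95 (2005), 080505.

\bibitem{Winter} A. Winter, \emph{On environment-assisted capacities of quantum channels}, arXiv:quant-ph/0507045.

\bibitem{YDY} N. Yu, R. Duan and M. Ying, \emph{Any $2\otimes n$ subspace is locally distinguishable}, arXiv:1010.2664.

\end{thebibliography}

\end{document}
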